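\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\m}{\mathsf{m}}

\title{\small\bf HEAVY TRAFFIC LIMIT FOR THE WORKLOAD PROCESS\\
IN A QUEUEING NETWORK\\ WITH DEPENDENT SERVICE TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study open networks of first-in-first-out queues with Markovian routing, in
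which the service times of a job along its route may have infinite variance
and may be arbitrarily dependent. For two queues in series with identical
service times, Gromoll, Terwilliger and Zwart found the heavy traffic limit of
an envelope of the downstream workload, the plateau process. We prove a limit
theorem for the workloads themselves, jointly with the queue lengths and idle
times, for any number of stations and with feedback allowed. The limit is
obtained by unfolding each jump of a L\'evy process along the route of the job
that caused it, and reflecting the resulting path in the orthant. Convergence
holds in the completion of the Skorohod space under the $J_1$ metric. For
tandem queues of any length the plateau processes converge in the ordinary
$J_1$ topology, which contains the earlier theorem. With feedback we show that
convergence can fail in every Skorohod topology.
\end{abstract}

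\section{Introduction}

This paper proves a heavy traffic limit theorem for open networks of
first-in-first-out (FIFO) queues in which a job does not draw a fresh,
independent service time at each visit. The number of stations is arbitrary,
routing is Markovian, and jobs may return to stations they have already
visited. In the leading example each job has a heavy tailed size, and all of
its service times are proportional to that size.

To picture what happens, follow one very large job through a critically loaded
network. While it is in service, its station is in effect shut down. Ordinary
jobs pile up behind it, and the stations fed by this one drain and may fall
idle. The job then moves on and shuts down the next station on its route. The
whole journey takes a single instant on the heavy traffic time scale. However,
the idleness it causes depends on the order of the shutdowns, and not just on
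their total lengths. Reflecting the limiting L\'evy input in the usual way
therefore gives the wrong answer. In addition, the workloads rise and fall
several times within that instant, which no Skorohod topology permits.

Why allow such dependence? A message keeps its length from one link to the
next, so dependence is to be expected when service times reflect a property of
the job. The simplest model of this kind, two queues in series with identical
service times, was analyzed by Boxma \cite{Boxma}; see \cite{KK} for heavy
traffic results with finite variance. The infinite variance case was taken up
by Gromoll, Terwilliger and Zwart \cite{GTZ1,GTZ2}. The main theorem of
\cite{GTZ2}, which is our starting point, gives the $J_1$ limit of the
\emph{plateau process}, the workload of the second queue as of its latest
arrival. Those authors note that a realistic model would need a general
topology and general correlations. They also suggest that the workload itself
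might be approached through the enlarged path spaces of Whitt
\cite[Chapter 15]{Whitt02}. Our main theorem addresses all three points.

Other related work falls into two groups. For queues in series, departure
times obey an explicit recursion. Heavy traffic limits for sojourn times in
such systems were studied by Szczotka and Kelly \cite{SK} and, with heavy
tails, by Czysto{\l}owski, Szczotka and Woyczy\'nski \cite{CSW}. For networks
with feedback, Reiman \cite{Reiman} proved the Brownian limit theorem, and Chen
and Whitt \cite{CW} and Whitt \cite{Whitt01} obtained limits with jumps in
$M_1$ topologies. In these network theorems the service times or interruptions
are attached to the stations. Here they are attached to the jobs, so the
sequence seen by a station is shuffled by the network itself, and a long
service at one station sets off another elsewhere. Work on L\'evy-driven fluid
networks, such as \cite{DKM}, has no individual jobs and does not meet this
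effect. We know of no earlier heavy traffic limit for networks with merging or
feedback in which jobs carry dependent service times of infinite variance.

Our result is as follows. The net input of work converges to a L\'evy process
$X^*$, each of whose jumps comes with a route and a list of service times.
Replace each jump by the polygonal path that adds these service times one at a
time, in the order of the route, and call the result $\hat X$. Theorem
\ref{t.main} states that the scaled queue lengths (multiplied by the mean
service times) and workloads converge to
\[
\Phi(\hat X)\qquad\text{and}\qquad\Phi(\hat X)+\hat C,
\]
where $\Phi$ is a Harrison--Reiman reflection map and $\hat C$ is the residual
service time of the large job. Corollary \ref{c.fdd} deduces ordinary limits
for the finite-dimensional distributions and the maxima of all workload and
plateau processes. Theorem \ref{t.tandem} gives $J_1$ convergence of the
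plateau processes in a tandem queue, and has \cite[Theorem 2.1]{GTZ2} as a
special case.

Several tools are borrowed. We work in the space of decorated paths of
Chevyrev, Korepanov and Melbourne \cite{CKM}, which refines the spaces in
\cite{Whitt02,FFMT}. Opening up jumps in fictitious time is a device from the
theory of Marcus equations; our clock is the one used in \cite{KPP}. Treating a
long service as an outage in a fluid network is familiar from \cite{CW,BFL}.
Proving a multiplicative form of state space collapse first, and deducing
tightness from it, is the scheme of Bramson \cite{Bramson} and Williams
\cite{Williams}. What lets us handle dependence is that jobs whose routes have
agreed so far cannot overtake each other. The contents of each queue therefore
split into pieces indexed by intervals of the original arrival sequence, where
the summands are independent.

Section \ref{s.model} gives the model and the results. Section \ref{s.path}
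writes the workload as a reflection up to an explicit error, and Section
\ref{s.cont} establishes the continuity properties that we need. In Section
\ref{s.limit} we control the error and prove the limit theorems. Section
\ref{s.analysis} describes the jumps of the limit and shows that the Skorohod
topologies do not suffice.

\subsection{Notation}

We write $|\cdot|$ for the $\ell^1$ norm of a vector and the cardinality of a
set, $\id$ for the identity function, and $\Id$ for the identity matrix. The
unit vectors of $\R^K$ are $e_1,\dots,e_K$, and we put
$e_0=-(e_1+\dots+e_K)$. For a path $x$, let $\|x\|$ be the supremum of $|x|$
over its domain and $\|x\|_t$ the supremum over $[0,t]$. Let
$x^\uparrow(t)=\sup_{s\le t}x(s)$, coordinatewise, and $x^-(t)=x(t-)$, with
$x(0-)=x(0)$. Weak convergence is written $\Rightarrow$. The letter $c$ denotes
finite constants that may change from line to line.

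Let $\D$ be the space of c\`adl\`ag paths from $[0,\infty)$ to a Euclidean
space, with the $J_1$ topology. Let $\D_T$ be the corresponding space on
$[0,T]$, with the metric
\[
d_T(x,y)=\inf_\lambda\big(\|\lambda-\id\|\vee\|x-y\circ\lambda\|\big),
\]
where $\lambda$ ranges over increasing homeomorphisms of $[0,T]$. This metric
is separable but not complete. Its completion $\DD_T$ is the space of
decorated paths \cite[Theorem 1.2]{CKM}; we use only its definition as a
completion.

A \emph{time change} is a continuous nondecreasing map of an interval $[0,b]$
onto an interval $[0,b']$ that takes the value $b'$ only at $b$. Let
$\tau:[0,b]\to[0,T]$ be a time change and let $y\in\D_b$. If $\tau_n$ are
increasing homeomorphisms converging uniformly to $\tau$, then
$d_T(y\circ\tau_n^{-1},y\circ\tau_{n'}^{-1})\le\|\tau_n-\tau_{n'}\|$. Hence
\[
[\tau,y]=\lim_{n\to\infty}y\circ\tau_n^{-1}\in\DD_T
\]
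exists and does not depend on the sequence $(\tau_n)$. It is the path that is
at $y(u)$ at time $\tau(u)$. Whatever $y$ does on a flat stretch of $\tau$
happens in a single instant.

\section{Network model and main results}\label{s.model}

\subsection{Description of the network}

There are $K$ single-server FIFO stations with unlimited buffers, empty at time
zero. A \emph{mark} is a vector $\xi=(\pi;v_0,v_1,\dots,v_\ell)$, where
$\pi=(\pi(1),\dots,\pi(\ell))$ is a finite sequence of stations and
$v_k\ge0$. We set $\pi(0)=0$. The space of marks is a countable disjoint union
of orthants, one for each $\pi$. We write $\xi/a$ for the mark with the same
$\pi$ and with times $v_k/a$, and define
\[
|\xi|=\sum_{k=0}^\ell v_k,\qquad
g(\xi)=\sum_{k=0}^\ell v_ke_{\pi(k)},\qquad
h_j(\xi)=\sum_{k:\pi(k)=j}v_k\quad(0\le j\le K).
\]
Note that $g_j=h_j-h_0$ and $|h(\xi)|=|\xi|$.

Jobs $i=1,2,\dots$ have independent and identically distributed marks
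$\xi_i=(\pi_i;v_{i,0},\dots,v_{i,\ell_i})$. Here $v_{i,0}$ is an interarrival
time: job $i$ enters at time $U_i=v_{1,0}+\dots+v_{i,0}$, and $E(t)$ is the
number of entries by time $t$. The job visits the stations of its route
$\pi_i$ in order, and its $k$th visit requires service time $v_{i,k}>0$. Jobs
that reach a station simultaneously line up in order of index. No independence
is assumed among the times in one mark.

The route is the trajectory of a Markov chain with initial law $p$ and
substochastic transition matrix $P$ of spectral radius less than one. The mean
numbers of visits, $\theta=(\Id-P^\top)^{-1}p$, are assumed to be positive.

At station $j$ and time $t$, let $Q_j(t)$ be the number of jobs present and
$I_j(t)$ the cumulative idle time. The workload $W_j(t)$ is the sum of the
residual service times of the visits that these jobs are now making. The
plateau process $M_j(t)$ is the value of $W_j$ at the latest arrival to
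station $j$ in $[0,t]$, and is zero before the first arrival. All processes are
right continuous.

\subsection{Sequence of networks, assumptions, and results}

Consider networks indexed by a sequence $r\to\infty$, with $K$, $p$ and $P$
fixed. Let $a_r\to\infty$ and $r/a_r\to\infty$. Write
$\xi^r=(\pi;v_0^r,\dots,v_\ell^r)$ for a generic mark in the $r$th network, put
$\psi(x)=x^2\wedge|x|$, and let
\[
\check S^r(t)=a_r^{-1}\sum_{i\le rt}\big(h(\xi_i^r)-\E h(\xi^r)\big).
\]

\noindent{\bf Asymptotic assumptions.}
\begin{itemize}
\item[(A1)] There are numbers $m_j^r\to m_j\in(0,\infty)$, $0\le j\le K$, and a
constant $c$ such that almost surely, for $0\le k\le\ell$,
\[
\E[v_k^r\mid\pi]=m^r_{\pi(k)},\qquad
\E\big[\psi\big((v_k^r-m^r_{\pi(k)})/a_r\big)\bigm|\pi\big]\le c/r.
\]
Either the route is nonrandom, or $r=O(a_r^2)$.
\item[(A2)] Write $\mu^r=m_0^r$ and $\mu=m_0$. The loads
$\rho_j^r=\theta_jm_j^r/\mu^r$ satisfy
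$(r/a_r)(1-\rho_j^r)\to\gamma_j\in\R$ for $1\le j\le K$.
\item[(A3)] The vectors $\check S^r(1)$ converge in distribution. There is a
measure $\Pi$ on $\{|\xi|>0\}$, finite on each set $\{|\xi|>\eps\}$, such that
$r\E f(\xi^r/a_r)\to\int f\,d\Pi$ for every bounded continuous $f$ that
vanishes on some set $\{|\xi|\le\eps\}$, $\eps>0$.
\end{itemize}

We use the following classical facts
\cite[Corollary 15.16 and Theorem 16.14]{Kal}. Suppose that for each $r$ the
vectors $Y_i^r$ are i.i.d., and that $\sum_{i\le r}Y_i^r$ converges in
distribution. Then $\sum_{i\le r\cdot}Y_i^r$ converges in $\D$ to a L\'evy
process. Its L\'evy measure $\nu$ satisfies $r\E f(Y_1^r)\to\int f\,d\nu$ for
bounded continuous $f$ vanishing near zero. Also $r\E[Y_1^r;|Y_1^r|\le b]$ and
$r\E[|Y_1^r|^2;|Y_1^r|\le b]$ are bounded in $r$ if $\nu\{|x|=b\}=0$.

\begin{exam}[Jobs with a size]\label{x.size}
Let $v_k^r=m^r_{\pi(k)}\sigma$ for $k\ge1$, where $m_j^r\to m_j>0$ and the size
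$\sigma>0$ has mean one and a regularly varying tail of index
$-\alpha\in(-2,-1)$. Let $v_0$ have a fixed law with positive mean and finite
variance, let $\sigma$, $v_0$ and $\pi$ be independent, and let
$r\PP\{\sigma>a_r\}\to1$. Then (A1) holds by Karamata's theorem. Since $\ell$
has all moments, (A3) holds by Breiman's lemma and the multivariate stable
limit theorem. The measure $\Pi$ is the image of
$\PP\{\pi\in\cdot\}\otimes\alpha x^{-\alpha-1}dx$ under
$(\pi,x)\mapsto(\pi;0,m_{\pi(1)}x,\dots,m_{\pi(\ell)}x)$.
\end{exam}

\begin{exam}[Tandem queues]\label{x.tandem}
Let every route be $(1,\dots,K)$. Then (A1) and (A3) hold as soon as the means
converge to positive limits and $\check S^r(1)$ converges in distribution.
Indeed, $\xi$ can be identified with $h(\xi)$, so $\Pi$ is the L\'evy measure.
Moreover $Y=(v_k^r-m_k^r)/a_r$ has mean zero and exceeds $-1$ for large $r$. So
for suitable $b\ge1$ both $r\E[Y^2;|Y|\le b]$ and
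$r\E[Y;Y>b]=-r\E[Y;|Y|\le b]$ are bounded, which gives the bound in (A1). In
particular, the assumptions of \cite{GTZ2} imply ours.
\end{exam}

We now construct the limit. By (A3), $\check S^r$ converges in $\D$ to a L\'evy
process $S^*=(U^*,V_1^*,\dots,V_K^*)$ with L\'evy measure $\Pi\circ h^{-1}$. It
may have a Brownian part. Realize $S^*$ by the L\'evy--It\^o construction from
a Poisson random measure of intensity $ds\,\Pi(d\xi)$, so that each atom
$(s,\xi)$ produces a jump $h(\xi)$ at time $s$. For each atom we call the time
$t=\mu s$ \emph{marked} and put $\xi_t^*=\xi$. The process
\[
X_j^*(t)=V_j^*(t/\mu)-U^*(t/\mu)-\gamma_jt,\qquad1\le j\le K,
\]
jumps by $g(\xi_t^*)$ at marked times and is continuous elsewhere.

\begin{defn}
The \emph{profile} of a mark $\xi$ is the path
$\chi_\xi:[0,\ell+1]\to\R^K\times\R^K$ with $\chi_\xi(\ell+1)=(g(\xi),0)$ and,
for $0\le k\le\ell$ and $0\le s<1$,
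\[
\chi_\xi(k+s)=\Big(\sum_{k'<k}v_{k'}e_{\pi(k')}+sv_ke_{\pi(k)},\
1_{\{k\ge1\}}(1-s)v_ke_{\pi(k)}\Big).
\]
Let $\kappa(t)=t+\sum_{s\le t}|\xi_s^*|^2$, the sum being over marked times,
and let $\tau(u)=\inf\{t:\kappa(t)\ge u\}$. The \emph{unfolded process}
$(\hat X,\hat C)$ equals $(X^*(t),0)$ at $\kappa(t)$. For marked $t$, it runs
through $(X^*(t-),0)+\chi_{\xi_t^*}$ on the interval $[\kappa(t-),\kappa(t)]$,
with the parameter of the profile increasing linearly.
\end{defn}

The sum defining $\kappa$ is finite because the jumps of a L\'evy process are
locally square summable. The function $\tau$ is continuous, and it collapses
each inserted interval to a point.

\begin{defn}
Let $\m=\mathrm{diag}(m_1,\dots,m_K)$ and $R=\m(\Id-P^\top)\m^{-1}$. For a
c\`adl\`ag path $x$ in $\R^K$, let $\Psi(x)$ be the unique c\`adl\`ag solution
of $y=([(\Id-R)y-Rx]^+)^\uparrow$. Put
\[
\Phi(x)=R(x+\Psi(x)),\qquad\Gamma(x,x')=\big(\Phi(x),\Phi(x)+x',\Psi(x)\big).
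\]
\end{defn}

Up to a linear change of variables, this is the reflection map of Harrison and
Reiman \cite{HR}; see \cite[Section 14.2]{Whitt02}. The maps $\Phi$ and $\Psi$
are Lipschitz for $\|\cdot\|_t$, with a constant depending only on $R$. They
preserve continuity of paths, are positively homogeneous, and commute with
increasing homeomorphisms of time. If $Rx(0)\ge0$, then $(\Phi(x),\Psi(x))$ is
the only pair $(z,y)$ such that
\begin{equation}\label{e.SP}
z=R(x+y)\ge0,\quad y(0)=0,\quad y\text{ is nondecreasing},\quad
\int z_j\,dy_j=0\text{ for all }j.
\end{equation}

Let $(\hat Z,\hat W,\hat I)=\Gamma(\hat X,\hat C)$. In the $r$th network put
$Z^r=\m Q^r$ and $\check Z^r(t)=a_r^{-1}Z^r(rt)$, and define $\check W^r$,
$\check I^r$ and $\check M^r$ by the same scaling. Here is our main theorem.

\begin{thm}\label{t.main}
Assume {\rm(A1)--(A3)}. For each $T>0$, as $r\to\infty$,
\[
(\check Z^r,\check W^r,\check I^r)\Rightarrow
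\big[\tau,(\hat Z,\hat W,\hat I)\big]\qquad\text{in }\DD_T,
\]
where the paths on the right are restricted to $[0,\kappa(T)]$.
\end{thm}

\begin{coro}\label{c.fdd}
Let $Z^*=\hat Z\circ\kappa$. The finite-dimensional distributions of
$(\check Z^r,\check W^r,\check M^r)$ at positive times converge to those of
$(Z^*,Z^*,Z^*)$. Moreover, jointly in $j$,
\[
\sup_{t\le T}\check M_j^r(t)=\sup_{t\le T}\check W_j^r(t)\Rightarrow
\sup_{u\le\kappa(T)}\hat W_j(u).
\]
\end{coro}

For queues in series the limit is explicit, and the plateau processes need no
decorations.

\begin{thm}\label{t.tandem}
Assume {\rm(A1)--(A3)} and let every route be $(1,\dots,K)$. Put
$L_j(t)=V_j^*(t)-\gamma_j\mu t$, $D_0^*=U^*$, and
\[
D_j^*=L_j+(D_{j-1}^*-L_j^-)^\uparrow,\qquad
M_j^*(t)=D_j^*(t/\mu)-D_{j-1}^*(t/\mu).
\]
Then $(\check M_1^r,\dots,\check M_K^r)\Rightarrow M^*$ in the product of the
$J_1$ topologies, and $M^*$ has the law of $Z^*$. If $L_j=L$ for all $j$, as
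for identical service times, then with $H=(U^*-L^-)^\uparrow$,
\begin{equation}\label{e.identical}
D_j^*=L+\big((j-1)(L-L^-)+H\big)^\uparrow,\qquad1\le j\le K.
\end{equation}
\end{thm}

If $U^*$ and $L$ are independent, they have no common jumps and
$H=(U^*-L)^\uparrow$. Then \eqref{e.identical} gives
$M_2^*(\mu\,\cdot)=(L-L^-+H)^\uparrow-H$, the limit in
\cite[Theorem 2.1]{GTZ2}.

Our assumptions require all stations to be critically loaded and, through (A1),
the mean service time of a visit to depend only on the station. Some
restriction of the latter kind is to be expected, since multiclass FIFO
networks can lack conventional heavy traffic limits even with light tails
\cite{DW}.

\section{The workload as a perturbed reflection}\label{s.path}

The statements in this section hold path by path, and we omit the superscript
$r$.

\subsection{Small jobs and large jobs}

Regard the interarrival time of job $i$ as its stage $0$ and its $k$th visit as
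its stage $k$. Let $s_{i,k}(t)$ be the amount of stage $k$ completed by time
$t$. Thus $s_{i,0}(t)=[t-U_{i-1}]^+\wedge v_{i,0}$, and for $k\ge1$,
$s_{i,k}(t)$ is the service received on the $k$th visit. Put
\[
G_i(t)=\sum_{k=0}^{\ell_i}s_{i,k}(t)e_{\pi_i(k)},\qquad
\phi_i(t)=\sum_{k=0}^{\ell_i}\frac{s_{i,k}(t)}{v_{i,k}}.
\]
If $v_{i,0}=0$, read the term $k=0$ of $\phi_i(t)$ as $[t-U_i+1]^+\wedge1$.
The function $\phi_i$ is continuous and nondecreasing, and we call it the
\emph{clock} of job $i$. Let $C_i(t)=(v_{i,k}-s_{i,k}(t))e_{\pi_i(k)}$ if job
$i$ is waiting or in service on its $k$th visit at time $t$, and let $C_i(t)=0$
if it is not in the network. Since $\sum_is_{i,0}(t)=t$ and server $j$ has
worked for $t-I_j(t)$ time units,
\begin{equation}\label{e.balance}
\sum_iG_i=-I,\qquad\sum_iC_i=W,\qquad(G_i,C_i)=\chi_{\xi_i}\circ\phi_i.
\end{equation}

Fix $\beta>0$. Call job $i$ \emph{small} if $|\xi_i|\le\beta$ and \emph{large}
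otherwise. Define
\begin{gather*}
X^{\rm s}(t)=\sum_{i\le E(t),\ i\text{ small}}g(\xi_i),\qquad
(X,C)=(X^{\rm s},0)+\sum_{i\text{ large}}\chi_{\xi_i}\circ\phi_i,\\
B(t)=\sum_{i\le E(t),\ i\text{ small}}\big(g(\xi_i)-G_i(t)\big),\qquad
\Delta=|B-R^{-1}Z|+|W-C-Z|.
\end{gather*}
So $B_j(t)$ is all the work, on present and future visits, that station $j$
still owes to the small jobs in the network.

\begin{lem}\label{l.reflect}
There is a constant $c$, depending only on $R$, such that for all $t\ge0$,
\[
\|(Z,W,I)-\Gamma(X,C)\|_t\le c\,(\|\Delta\|_t+\beta).
\]
\end{lem}

\begin{proof}
We have $G_i(t)=0$ for $i>E(t)+1$, and $|G_i(t)|\le K\beta$ if $i$ is small.
Hence \eqref{e.balance} gives $|B-I-X|\le K\beta$. A server idles only when its
queue is empty, so $(Z,I)$ solves \eqref{e.SP} for $x=R^{-1}Z-I$. Now
$|x-X|\le\Delta+K\beta$ and $|W-Z-C|\le\Delta$, and the claim follows from the
Lipschitz property.
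\end{proof}

\subsection{The jobs present in the network}

Let $\omega$ be a sequence of $k$ stations, and write $|\omega|=k$. A job has
\emph{prefix} $\omega$ if its route begins with $\omega$. Define the interval
of integers
\[
J_k(t)=\{i\ge1:t-k\|W\|_t\le U_i\le t\}.
\]

\begin{lem}\label{l.order}
A job that is on its $k$th visit at time $t$ belongs to $J_k(t)$. If
$|\omega|=k$, there is an interval $J_\omega(t)\subset J_k(t)$, possibly empty,
such that a job with prefix $\omega$ is on its $k$th visit at time $t$ if and
only if it belongs to $J_\omega(t)$.
\end{lem}

\begin{proof}
Under FIFO, a visit lasts no longer than the workload of the station at the
moment the visit begins. This gives the first claim. Next let $i<i'$ both have
prefix $\omega$. Job $i$ is ahead of job $i'$ on the first visit. If it is
ahead on some visit, it finishes that visit first and so is ahead on the next
visit of the prefix. Thus jobs with prefix $\omega$ begin their $k$th visits in
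order of index, and end them in that order. We may take $J_\omega(t)$ to be the
smallest interval containing those that have begun but not ended this visit.
\end{proof}

For $\omega$ of length $k$ ending at station $j$, put
\[
\zeta_i^\omega=\Big(\sum_{k'\ge k}v_{i,k'}e_{\pi_i(k')}-m_jR^{-1}e_j,\
v_{i,k}-m_j\Big)\in\R^{K+1}
\]
if job $i$ is small and has prefix $\omega$, and $\zeta_i^\omega=0$ otherwise.
Put $Y_i^\ell=1+|\xi_i|$ if job $i$ is small and $\ell_i=\ell$, and
$Y_i^\ell=0$ otherwise. Let $N(t)$ be the number of large jobs that have
entered by time $t$.

\begin{lem}\label{l.split}
There is a constant $c$, depending only on $\m$ and $P$, such that for all
$n\ge1$ and $t\ge0$,
\begin{equation}\label{e.split}
\Delta(t)\le\sum_{|\omega|\le n}\Big|\sum_{i\in J_\omega(t)}\zeta_i^\omega\Big|
+c\sum_{\ell>n}\ \sum_{i\in J_\ell(t)}Y_i^\ell+c\,(N(t)+\beta).
\end{equation}
\end{lem}

\begin{proof}
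Each of $Z$, $B$ and $W-C$ is a sum over the jobs in the network. A job on its
$k$th visit, at station $j$, contributes $m_je_j$ to $Z$. If it is large, it
contributes nothing to $B$ or $W-C$, so large jobs account for at most $cN(t)$.
If it is small, it contributes
$\sum_{k'\ge k}v_{i,k'}e_{\pi_i(k')}-s_{i,k}(t)e_j$ to $B$ and
$(v_{i,k}-s_{i,k}(t))e_j$ to $W-C$. At most $K$ jobs are in service, so
deleting the terms $s_{i,k}(t)$ costs at most $2K\beta$. Grouping the small
jobs with $k\le n$ by prefix, and using Lemma \ref{l.order}, gives the first
term. A small job with $k>n$ has $\ell_i>n$, belongs to $J_{\ell_i}(t)$, and
accounts for at most $c(1+|\xi_i|)$.
\end{proof}

\section{Continuity properties of reflection and unfolding}\label{s.cont}

\begin{lem}\label{l.pairs}
Let $\tau,\tau':[0,b]\to[0,T]$ be time changes and let $y,y'\in\D_b$.
\begin{enumerate}
\item[(i)] $d_T([\tau,y],[\tau',y'])\le\|\tau-\tau'\|\vee\|y-y'\|$.
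\item[(ii)] $[\tau\circ\lambda,y\circ\lambda]=[\tau,y]$ for every time change
$\lambda$ onto $[0,b]$.
\item[(iii)] $\Gamma$ extends to a Lipschitz map on $\DD_T$, and
$\Gamma[\tau,y]=[\tau,\Gamma y]$.
\item[(iv)] If $y_r\in\D_T$ and $y_r\to[\tau,y]$, there are increasing
homeomorphisms $\tau_r:[0,b]\to[0,T]$ with
$\|\tau_r-\tau\|\vee\|y_r\circ\tau_r-y\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
For homeomorphisms, (i) follows by using $\tau'\circ\tau^{-1}$ in the
definition of $d_T$. The general case follows by taking limits.

Claim (ii) is clear if $\lambda$ is a homeomorphism. In general, given
$\eta>0$, choose $0=u_0<\dots<u_n=b$ so that $\tau$ and $y$ oscillate by at
most $\eta$ on each $[u_{i-1},u_i)$. Put $u_i'=\min\lambda^{-1}\{u_i\}$, and
let $\lambda'$ be an increasing homeomorphism with $\lambda'(u_i')=u_i$. Both
$\lambda$ and $\lambda'$ map $[u'_{i-1},u'_i)$ into $[u_{i-1},u_i)$. By (i),
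$[\tau\circ\lambda,y\circ\lambda]$ is within $\eta$ of
$[\tau\circ\lambda',y\circ\lambda']=[\tau,y]$.

Since $\Gamma$ is Lipschitz for the uniform norm and commutes with
homeomorphisms, it is Lipschitz for $d_T$, and
$\Gamma(y\circ\tau_n^{-1})=(\Gamma y)\circ\tau_n^{-1}$. This gives (iii).

For (iv), take homeomorphisms $\sigma_r\to\tau$. Then
$d_T(y\circ\sigma_r^{-1},y_r)\to0$, so there are homeomorphisms
$\lambda_r\to\id$ with $\|y\circ\sigma_r^{-1}-y_r\circ\lambda_r\|\to0$. Put
$\tau_r=\lambda_r\circ\sigma_r$.
\end{proof}

We next unfold finitely many marks. Let $x\in\D_T$, let $0<t_1<\dots<t_N<T$,
and let $\xi_1,\dots,\xi_N$ be marks with route lengths $\ell_n$. Take any time
change $\tau:[0,b]\to[0,T]$ and continuous nondecreasing functions $\phi_n$ on
$[0,b]$, with $\phi_n=0$ on $\{\tau<t_n\}$ and $\phi_n=\ell_n+1$ on
$\{\tau>t_n\}$. Define
\begin{equation}\label{e.F}
\mathcal F\big(x,(t_n,\xi_n)_n\big)=
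\Big[\tau,\ (x\circ\tau,0)+\sum_n\chi_{\xi_n}\circ\phi_n\Big].
\end{equation}
This does not depend on the choice of $\tau$ and the $\phi_n$. Indeed,
$(\tau,\phi_1,\dots,\phi_N)$ always traces the same staircase curve, and the
time change $\tau+\sum_n\phi_n$ is arc length along it. By Lemma
\ref{l.pairs}(ii), every choice gives the same result as parametrization by arc
length.

The next lemma shows that the time a large job spends waiting between its
services has no effect on the limit, provided its whole journey is short.

\begin{lem}\label{l.unfold}
Let $x_r\to x$ in $\D_T$, where $x$ is continuous at $t_1,\dots,t_N$, and let
$\xi_{n,r}\to\xi_n$. Let $\phi_{n,r}$ be continuous and nondecreasing, equal to
$0$ on $[0,t_n-\delta_r]$ and to $\ell_n+1$ on $[t_n+\delta_r,T]$, where
$0<\delta_r\to0$. Then
\[
y_r=(x_r,0)+\sum_n\chi_{\xi_{n,r}}\circ\phi_{n,r}\longrightarrow
\mathcal F\big(x,(t_n,\xi_n)_n\big)\qquad\text{in }\DD_T.
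\]
\end{lem}

\begin{proof}
Choose homeomorphisms $\lambda_r\to\id$ with $\|x_r\circ\lambda_r-x\|\to0$.
Replacing $y_r$ by $y_r\circ\lambda_r$ moves it by at most
$\|\lambda_r-\id\|$, and the clocks $\phi_{n,r}\circ\lambda_r$ satisfy the
hypothesis with a new $\delta_r$. Also $\chi_{\xi_{n,r}}\to\chi_{\xi_n}$
uniformly. We may therefore assume that $x_r=x$ and $\xi_{n,r}=\xi_n$.

For large $r$, let $\tau_r$ be a time change of $[0,T]$ that equals $t_n$ on
$[t_n-\delta_r,t_n+\delta_r]$ and is the identity outside the intervals
$[t_n-2\delta_r,t_n+2\delta_r]$. We may use $\tau_r$ and the $\phi_{n,r}$ in
\eqref{e.F}. Since $y_r=[\id,y_r]$, Lemma \ref{l.pairs}(i) bounds the distance
in question by $\|\tau_r-\id\|\vee\|x\circ\tau_r-x\|$. This tends to zero
because $x$ is continuous at each $t_n$.
\end{proof}

Return to the limit process. Almost surely $0$ and $T$ are unmarked, so $\tau$
is a time change of $[0,\kappa(T)]$ onto $[0,T]$. Let $x^{*,\eps}$ be $X^*$
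with the jumps at times with $|\xi_t^*|>\eps$ removed, and put
\[
\bX^{*,\eps}=\mathcal F\big(x^{*,\eps},(t,\xi_t^*)_{t\le T,\,|\xi_t^*|>\eps}\big).
\]

\begin{lem}\label{l.trunc}
Almost surely $\hat X$ is continuous, and $\hat C$ is c\`adl\`ag and continuous
at $\kappa(t)$ for every unmarked $t$. Moreover $\bX^{*,\eps}$ and
$\bX^*=[\tau,(\hat X,\hat C)]$ are random elements of $\DD_T$, and
$d_T(\bX^{*,\eps},\bX^*)\le(K+1)\eps$.
\end{lem}

\begin{proof}
Let $y^\eps$ agree with $(\hat X,\hat C)$, except that it equals $(X^*(t),0)$
on each inserted interval with $|\xi_t^*|\le\eps$. Then
$\|y^\eps-(\hat X,\hat C)\|\le(K+1)\eps$. The path $y^\eps$ has the form in
\eqref{e.F}, with clocks that increase linearly on the remaining inserted
intervals, so $[\tau,y^\eps]=\bX^{*,\eps}$. It is c\`adl\`ag, it is continuous
at $\kappa(t)$ for unmarked $t$, and its first component has no jump larger
than $K\eps$. Letting $\eps\to0$ gives the path properties, and Lemma
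\ref{l.pairs}(i) gives the bound. Finally, Lemma \ref{l.unfold} with piecewise
linear clocks exhibits $\bX^{*,\eps}$ as an almost sure limit of random
elements of $\D_T$. Hence it is measurable, and so is $\bX^*$.
\end{proof}

\section{Scaling limit of the network}\label{s.limit}

We now apply Section \ref{s.path} to the $r$th network with $\beta=\eps a_r$.
Throughout, $\eps\in(0,1]$ satisfies $\Pi\{|\xi|=\eps\}=0$, which excludes only
countably many values. Constants do not depend on $r$ or $\eps$, estimates are
for large $r$, and we omit the superscript $r$ on unscaled quantities. Put
\[
x^{r,\eps}(t)=a_r^{-1}X^{\rm s}(rt),\qquad
\bX^{r,\eps}(t)=a_r^{-1}(X,C)(rt).
\]

\subsection{The input}

\begin{lem}\label{l.input}
Fix $\eps$. The path $x^{r,\eps}\in\D_T$, together with the list of triples
$(U_{i-1}/r,U_i/r,\xi_i/a_r)$ over large jobs with $U_{i-1}\le rT$, converges
in distribution to $x^{*,\eps}$ together with the list of triples
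$(t,t,\xi_t^*)$ over marked $t\le T$ with $|\xi_t^*|>\eps$.
\end{lem}

\begin{proof}
Put $\xi_i'=\xi_i$ for small jobs. For large jobs, let $\xi_i'$ be an
independent sample from the law of $\xi$ given $|\xi|\le\eps a_r$. The $\xi_i'$
are i.i.d., and they are independent of the indices and marks of the large
jobs. By (A3) and the Poisson approximation, the points $(i/r,\xi_i/a_r)$ of
the large jobs converge to a Poisson random measure with intensity
$ds\,\Pi(d\xi)$ on $\{|\xi|>\eps\}$.

Let $f_r(\xi)=\exp(\mathrm i\vartheta\cdot(h(\xi)-\E h(\xi_1))/a_r)-1$. Then
$r\E f_r(\xi_1)$ converges to the characteristic exponent of $S^*$ at
$\vartheta$, and
\[
\PP\{|\xi_1|\le\eps a_r\}\,r\E f_r(\xi_1')
=r\E f_r(\xi_1)-r\E[f_r(\xi_1);|\xi_1|>\eps a_r].
\]
The last term converges to
$\int_{|\xi|>\eps}(e^{\mathrm i\vartheta\cdot h(\xi)}-1)\,\Pi(d\xi)$. Hence
$a_r^{-1}\sum_{i\le r\cdot}(h(\xi_i')-\E h(\xi_1))$ converges, at time one and
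therefore in $\D$, to $S^*$ with its jumps larger than $\eps$ removed. By
independence, this holds jointly with the Poisson limit. On a bounded time
interval, the terms $a_r^{-1}h(\xi_i')$ of the large jobs have total
expectation $O(1/a_r)$, so they can be deleted.

Now use $g_j=h_j-h_0$ and the limit $(r/a_r)\E g_j(\xi_1)\to-\gamma_j\mu$ given
by (A2). We find that $a_r^{-1}\sum_{i\le r\cdot,\,i\text{ small}}g(\xi_i)$
converges to $x^{*,\eps}(\mu\,\cdot)$. Since $\check S^r$ is tight and
$a_r/r\to0$, we have $U_{\lfloor r\cdot\rfloor}/r\Rightarrow\mu\,\id$ and
$E(r\cdot)/r\Rightarrow\id/\mu$. Composition is $J_1$ continuous at pairs whose
inner function is continuous and strictly increasing
\cite[Theorem 3.1]{Whitt80}. The lemma follows, because $T$ is almost surely
unmarked.
\end{proof}

\subsection{State space collapse}

\begin{lem}\label{l.moments}
For a generic mark $\xi$ of the $r$th network:
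\begin{enumerate}
\item[(a)] $\E[(v_k-m^r_{\pi(k)})^2;|\xi|\le a_r\mid\pi]\le ca_r^2/r$;
\item[(b)] if $r=O(a_r^2)$, then
$\E[(1+|\xi|)^2;|\xi|\le a_r\mid\pi]\le c\ell^2a_r^2/r$;
\item[(c)] $\E[1+|\xi|;|\xi|>\eps a_r]\to0$ for each $\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|\xi|\le a_r$ then $|v_k-m^r_{\pi(k)}|\le a_r$, so (a) follows from (A1).
Part (b) follows from (a) and the Cauchy--Schwarz inequality. For (c), fix the
route. By (A1), $\E[v_k;v_k>\delta a_r\mid\pi]=O(a_r/r)$ for each $\delta>0$.
Since
\[
|\xi|1_{\{|\xi|>\eps a_r\}}\le
(\ell+1)\sum_{k=0}^\ell v_k1_{\{v_k>\eps a_r/(\ell+1)\}},
\]
the claim holds conditionally on $\pi$. As $\E[1+|\xi|\mid\pi]\le c\ell$,
dominated convergence completes the proof.
\end{proof}

The intervals in \eqref{e.split} depend on the entire history of the network.
We therefore need a law of large numbers that holds for all intervals at once.

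\begin{lem}\label{l.lln}
For each $r$ and $\eps$, let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ vectors.
Suppose that for each $\eps$ we have $\E\zeta_1\to0$ and, for large $r$,
$|\zeta_1|\le3\eps a_r$ and $\E|\zeta_1|^2\le ca_r^2/r$. Then for all
$\eta,T'>0$,
\[
\lim_{\eps\to0}\limsup_{r\to\infty}
\PP\Big\{\Big|\sum_{i\in J}\zeta_i\Big|>\eta(a_r+|J|)
\text{ for some interval }J\subset[1,rT']\Big\}=0.
\]
\end{lem}

\begin{proof}
It suffices to treat real variables. Cover $[1,rT']$ by at most $cr/a_r$
consecutive blocks of $b=\lceil a_r\rceil$ integers. The centered sum over one
block has fourth moment at most
\[
3b^2(\E\zeta_1^2)^2+b\,(6\eps a_r)^2\,\E\zeta_1^2
\le ca_r^4\,\frac{a_r}r\Big(\frac{a_r}r+\eps^2\Big).
\]
By Doob's inequality and a union bound, outside an event of probability
$c\eta^{-4}(a_r/r+\eps^2)$ all centered partial sums within all blocks are at
most $\eta a_r/4$ in absolute value. An interval $J$ meets at most $2+|J|/a_r$
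blocks, and each then contributes at most $\eta a_r/2$ to its centered sum.
Finally, $|\E\zeta_1|\le\eta/2$ for large $r$.
\end{proof}

\begin{prop}\label{p.ssc}
Let $A=a_r+\|W\|_{rT}$. For every $\eta>0$,
\[
\lim_{\eps\to0}\limsup_{r\to\infty}\PP\{\|\Delta\|_{rT}>\eta A\}=0.
\]
\end{prop}

\begin{proof}
Put $T'=2T/\mu$. We work on the event $\{E(rT)\le rT'\}$, whose probability
tends to one. If $t\le rT$ and $i\le i'$ both lie in $J_k(t)$, then
\[
(i'-i)\mu^r\le U_{i'}-U_i+2a_r\|\check S^r\|_{T'}
\le kA\,(1+2\|\check S^r\|_{T'}).
\]
Hence there is a tight sequence $\Theta_r$, not depending on $\eps$, such that
\begin{equation}\label{e.length}
|J_k(t)|\le\Theta_rkA\qquad\text{for all }k\ge1,\ t\le rT.
\end{equation}
We estimate the three terms of \eqref{e.split}, starting with the second.

\emph{Long routes.} If the route is nonrandom, the second term vanishes for
large $n$. Otherwise $r=O(a_r^2)$. The probabilities
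$q_\ell=\PP\{\ell_1=\ell\}$ decay geometrically. By (A1) and Lemma
\ref{l.moments}(b),
\[
\E Y_1^\ell\le c\ell q_\ell,\qquad\E(Y_1^\ell)^2\le c\ell^2q_\ell a_r^2/r.
\]
So by Doob's inequality,
$\Xi_\ell=\max_{n'\le rT'}|\sum_{i\le n'}(Y_i^\ell-\E Y_1^\ell)|$ has mean at
most $ca_r\ell q_\ell^{1/2}$. By \eqref{e.length}, for all $t\le rT$,
\[
\frac1A\sum_{\ell>n}\ \sum_{i\in J_\ell(t)}Y_i^\ell\le
c\,\Theta_r\sum_{\ell>n}\ell^2q_\ell+\frac2{a_r}\sum_{\ell>n}\Xi_\ell.
\]
The right side tends to zero in probability as $n\to\infty$, uniformly in
$\eps$ and in large $r$. It therefore suffices to treat the other two terms for
fixed $n$.

\emph{Short prefixes.} Fix one of the finitely many $\omega$ with
$|\omega|=k\le n$ that occur with positive probability, and let $j$ be its last
station. For a job with this prefix, let
$y_i=(\sum_{k'\ge k}v_{i,k'}e_{\pi_i(k')},v_{i,k})$. By the Markov property,
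given the prefix, the mean numbers of visits from the $k$th onward are
$(\Id-P^\top)^{-1}e_j$. By (A1), the conditional mean of $y_i$ is therefore
\[
\bar y^r=\big(\mathrm{diag}(m_1^r,\dots,m_K^r)(\Id-P^\top)^{-1}e_j,\ m_j^r\big)
\longrightarrow(m_jR^{-1}e_j,\ m_j).
\]
Put $\zeta_i=y_i-\bar y^r$ if job $i$ is small and has prefix $\omega$, and
$\zeta_i=0$ otherwise. Then $|\zeta_i^\omega-\zeta_i|$ is bounded by a
deterministic sequence tending to zero as $r\to\infty$.

The $\zeta_i$ satisfy the hypotheses of Lemma \ref{l.lln}. Indeed,
$|\zeta_i|\le2\eps a_r+c$. Without the restriction to small jobs their mean
would be zero, so $\E\zeta_1\to0$ by Lemma \ref{l.moments}(c). The second
moment bound follows from Lemma \ref{l.moments}(a) if the route is nonrandom,
and from Lemma \ref{l.moments}(b) otherwise. Using \eqref{e.length}, we
conclude that for any $\eta'>0$,
\[
\sup_{t\le rT}\Big|\sum_{i\in J_\omega(t)}\zeta_i^\omega\Big|
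\le\eta'(1+n\Theta_r)A
\]
with probability tending to one as $r\to\infty$ and then $\eps\to0$. Since
$\Theta_r$ is tight and $\eta'$ is arbitrary, this controls the first term.

\emph{Large jobs.} For fixed $\eps$, $N(rT)$ is tight by Lemma \ref{l.input},
while $A\ge a_r\to\infty$. Also $\beta\le\eps A$. This controls the third term.
\end{proof}

\begin{coro}\label{c.ssc}
For every $T>0$ the sequence $\|\check W^r\|_T$ is tight, and for every
$\eta>0$,
\begin{equation}\label{e.close}
\lim_{\eps\to0}\limsup_{r\to\infty}
\PP\big\{\|(\check Z^r,\check W^r,\check I^r)-\Gamma(\bX^{r,\eps})\|_T>\eta\big\}=0.
\end{equation}
\end{coro}

\begin{proof}
Lemma \ref{l.reflect} and Proposition \ref{p.ssc} give \eqref{e.close} with
$\eta$ replaced by $\eta(1+\|\check W^r\|_T)$. Take $\eta=1/2$. Given
$\delta>0$, we can then fix $\eps$ so that for large $r$, with probability at
least $1-\delta$,
\[
\|\check W^r\|_T\le c\|\bX^{r,\eps}\|_T+\tfrac12(1+\|\check W^r\|_T).
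\]
For this $\eps$, the sequence $\|\bX^{r,\eps}\|_T$ is tight by Lemma
\ref{l.input} and the bound $\|\chi_\xi\|\le(K+1)|\xi|$. Since $\delta$ is
arbitrary, $\|\check W^r\|_T$ is tight, and \eqref{e.close} follows.
\end{proof}

\subsection{Proofs of the limit theorems}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix $\eps$ and consider the large jobs listed in Lemma \ref{l.input}. By Lemma
\ref{l.order}, if job $i$ is present at a time $t\le r(T+1)$, then
$t\le U_i+\ell_i\|W\|_{r(T+1)}$. By Corollary \ref{c.ssc},
$\|W\|_{r(T+1)}/r\to0$ in probability. So we may append to each triple in Lemma
\ref{l.input} the times, divided by $r$, at which the clock of that job starts
and finishes each stage, and all of these converge to the corresponding marked
time. Together with $x^{r,\eps}$, these data determine $\bX^{r,\eps}$ on
$[0,T]$.

Almost surely, the limiting times are distinct, lie in $(0,T)$, and are
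continuity points of $x^{*,\eps}$. The Skorohod representation theorem and
Lemma \ref{l.unfold} therefore give $\bX^{r,\eps}\Rightarrow\bX^{*,\eps}$ in
$\DD_T$. By Lemmas \ref{l.pairs}(iii) and \ref{l.trunc},
\[
\Gamma(\bX^{r,\eps})\Rightarrow\Gamma(\bX^{*,\eps})\ \text{ as }r\to\infty,
\qquad
\Gamma(\bX^{*,\eps})\to\Gamma(\bX^*)\ \text{ as }\eps\to0,
\]
and $\Gamma(\bX^*)=[\tau,(\hat Z,\hat W,\hat I)]$. Since $d_T$ is dominated by
the uniform distance, \eqref{e.close} and the converging together theorem
\cite[Theorem 3.2]{Bill} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.fdd}]
Let $y=(\hat Z,\hat W)$ and $t\in(0,T)$. Almost surely $t$ is unmarked. Then
$\tau^{-1}\{t\}=\{\kappa(t)\}$, and by Lemma \ref{l.trunc}, $y$ is continuous
at $\kappa(t)$ with value $(Z^*(t),Z^*(t))$. By Lemma \ref{l.pairs}(iv),
whenever $y_r\to[\tau,y]$ with $y_r\in\D_T$ and $t_r\to t$, we have
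$y_r(t_r)\to y(\kappa(t))$. The extended continuous mapping theorem now gives
convergence of $(\check Z^r,\check W^r)$ at any finite set of times, which may
be random provided they converge in probability to constants in $(0,T)$.

Let $rt_j^r$ be the time of the latest arrival to station $j$ in $[0,rt]$, so
that $\check M_j^r(t)=\check W_j^r(t_j^r)$. Fix a route through $j$ that has
positive probability, and let $0<\delta<t/2$. With probability tending to one,
a job with this route enters during $[r(t-2\delta),r(t-\delta)]$. By Lemma
\ref{l.order} and Corollary \ref{c.ssc}, with probability tending to one it has
left by time $rt$. Thus $t_j^r\to t$ in probability, and the first assertion
follows.

The suprema of $M_j$ and $W_j$ agree because $W_j$ does not increase between
arrivals. The supremum of a coordinate is Lipschitz for $d_T$, and its
extension to $\DD_T$ assigns to $[\tau,y]$ the supremum of that coordinate of
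$y$. This gives the second assertion.
\end{proof}

The tandem case is more elementary. It rests on the classical recursion for
departure times (see \cite{SK}), and \eqref{e.identical} is the continuous
analogue of a known formula for identical service times (see \cite{Calo} and,
for two stations, \cite{GTZ2}).

\begin{proof}[Proof of Theorem \ref{t.tandem}]
Let $D_{n,j}$ be the time at which job $n$ leaves station $j$, with
$D_{n,0}=U_n$ and $D_{0,j}=0$, and let $V_{n,j}=\sum_{i\le n}v_{i,j}$.
Iterating $D_{n,j}=(D_{n-1,j}\vee D_{n,j-1})+v_{n,j}$ gives
\begin{equation}\label{e.rec}
D_{n,j}=V_{n,j}+\max_{1\le i\le n}(D_{i,j-1}-V_{i-1,j}).
\end{equation}
Put $\check D_j^r(t)=a_r^{-1}(D_{\lfloor rt\rfloor,j}-\lfloor rt\rfloor\mu^r)$
and $\check L_j^r(t)=a_r^{-1}(V_{\lfloor rt\rfloor,j}-\lfloor rt\rfloor\mu^r)$.
By (A2) and (A3), the $\R^{K+1}$-valued process
$(\check D_0^r,\check L_1^r,\dots,\check L_K^r)$ converges in $\D$ to
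$(U^*,L_1,\dots,L_K)$.

For real c\`adl\`ag paths define the c\`adl\`ag path
$\Lambda(x,y)=y+(x-(y\wedge y^-))^\uparrow$. For $x=\check D_{j-1}^r$ and
$y=\check L_j^r$, the supremum at time $t$, multiplied by $a_r$, is the largest
of the numbers
\[
0,\qquad D_{i,j-1}-V_{i,j},\qquad D_{i,j-1}-V_{i-1,j}-\mu^r\qquad(1\le i\le rt).
\]
Comparison with \eqref{e.rec} gives
$\|\check D_j^r-\Lambda(\check D_{j-1}^r,\check L_j^r)\|\le\mu^r/a_r$.

The map $\Lambda$ is Lipschitz for each norm $\|\cdot\|_T$ and commutes with
increasing homeomorphisms. The same is true of the map that sends
$(x_0,y_1,\dots,y_K)$ to $(x_j-x_{j-1})_{j=1}^K$, where
$x_j=\Lambda(x_{j-1},y_j)$. That map is therefore continuous on $\D$. Since
$L_j$ has no negative jumps, $\Lambda(D_{j-1}^*,L_j)=D_j^*$. Hence
\[
(\check D_j^r-\check D_{j-1}^r)_{j=1}^K\Rightarrow(D_j^*-D_{j-1}^*)_{j=1}^K.
\]
In particular $D_{\lfloor r\cdot\rfloor,j-1}/r\Rightarrow\mu\,\id$, so the
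number $E_j(t)$ of arrivals to station $j$ by time $t$ satisfies
$E_j(r\cdot)/r\Rightarrow\id/\mu$. Since
$\check M_j^r(t)=(\check D_j^r-\check D_{j-1}^r)(E_j(rt)/r)$, continuity of
composition gives the stated convergence. By Corollary \ref{c.fdd}, the
c\`adl\`ag processes $M^*$ and $Z^*$ have the same finite-dimensional
distributions on a dense set of times, and hence the same law.

Formula \eqref{e.identical} holds for $j=1$ by definition. Put $f=L-L^-\ge0$.
If the formula holds for $j$, then
\[
D_{j+1}^*(t)-L(t)=\sup_{s'\le s\le t}\big(f(s)+(j-1)f(s')+H(s')\big).
\]
If $f(s)\le f(s')$, replace $s$ by $s'$, and otherwise replace $s'$ by $s$.
Since $H$ is nondecreasing, neither step lowers the expression. So the supremum
may be taken over $s'=s$, which gives the formula for $j+1$.
\end{proof}

\section{Properties of the limit process}\label{s.analysis}

For $x\in\R^K$, let $q(x)$ be the unique solution of $q=[(\Id-R)q-x]^+$, and
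let $\mathcal P(x)=x+Rq(x)$ be the oblique projection of $x$ onto the orthant.
The usual reflected L\'evy process $\Phi(X^*)$ responds to a mark $\xi$ by
jumping from $z$ to $\mathcal P(z+Rg(\xi))$. Our limit instead projects after
every stage.

\begin{prop}\label{p.jumps}
The process $Z^*$ is a time-homogeneous Markov process, continuous at unmarked
times. If $\xi_t^*=(\pi;v_0,\dots,v_\ell)$, then $Z^*(t)=z_{\ell+1}$, where
\[
z_0=Z^*(t-),\qquad z_{k+1}=\mathcal P(z_k+v_kRe_{\pi(k)}),\quad0\le k\le\ell.
\]
\end{prop}

\begin{proof}
By uniqueness in \eqref{e.SP}, for every $u\ge0$,
\begin{equation}\label{e.restart}
\hat Z(u+\cdot)=\Phi\big(R^{-1}\hat Z(u)+\hat X(u+\cdot)-\hat X(u)\big).
\end{equation}
Take $u=\kappa(t)$. The increments of $\hat X$ after $u$ and of $\kappa$ after
$t$ are built from the increments and marks of $X^*$ after $t$. These are
independent of the past, and their law does not depend on $t$. This proves the
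Markov property. Since $\hat Z$ is continuous, $Z^*$ is continuous at unmarked
times and $Z^*(t-)=\hat Z(\kappa(t-))$.

By \eqref{e.restart}, it remains to solve \eqref{e.SP} when $Rx(s)=z+sb$ with
$z\ge0$. Each coordinate of $q$ is convex, being the limit of the convex
functions obtained by iterating its defining equation from zero. So
$y(s)=q(z+sb)$ is continuous, convex, nonnegative and zero at $s=0$, and hence
nondecreasing for $s\ge0$. Since $\mathcal P\ge0$ and $q_j\mathcal P_j=0$, the
pair $(\mathcal P(z+sb),y(s))$ solves \eqref{e.SP}.
\end{proof}

For two stations in series and a job with service times $(v,v)$, the rule reads
\[
(x,y)\mapsto(x+v,[y-v]^+)\mapsto(x+v,\,y\vee v).
\]
This is the record-setting behavior of the plateaus in \cite{GTZ2}. A single
projection would give $(x+v,y)$ and miss it entirely.

Finally, the $J_1$ convergence in Theorem \ref{t.tandem} does not extend to
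general networks, even in a weaker Skorohod topology.

\begin{prop}\label{p.fail}
In Example \ref{x.size}, assume {\rm(A2)} and let there be one station with
feedback probability $P\in(0,1)$. Then neither $\check W^r$ nor $\check M^r$
converges in distribution in any of the topologies $J_1$, $J_2$, $M_1$, $M_2$
on c\`adl\`ag paths.
\end{prop}

\begin{proof}
In each of these topologies, evaluation at $t$ and the supremum over $[0,t]$
are continuous at paths that are continuous at $t$. By Corollary \ref{c.fdd}, a
limit would have the law of $Z^*$, and $\sup_{t\le1}Z^*(t)$ would have the law
of $\sup_{u\le\kappa(1)}\hat W(u)$. The second supremum dominates the first, so
they would be equal almost surely.

Here every limiting mark has $v_0=0$, so $\hat X$ is nondecreasing on the
inserted intervals and $Z^*(t)=(1-P)(X^*(t)-\inf_{s\le t}X^*(s))$. Choose
$b\ge1$ with $\PP\{\|x^{*,1}\|_1\le b\}>0$. Consider the event that
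$\|x^{*,1}\|_1\le b$, that exactly one mark in $[0,1]$ has size greater than
one, and that this mark is a single visit with service time $v>2b/P$. By
independence this event has positive probability. On it,
\[
\sup_{t\le1}Z^*(t)\le(1-P)(v+2b)<v\le\sup_{u\le\kappa(1)}\hat C(u)
\le\sup_{u\le\kappa(1)}\hat W(u),
\]
which is a contradiction.
\end{proof}

\end{document}
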